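\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sch}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Simple bounded weight modules]{An elementary classification of simple bounded weight modules for Lie superalgebras at infinity}
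\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Grantcharov, Penkov and Serganova, of simple bounded weight modules over $\fsl(\infty|\infty)$ and over the infinite-dimensional Lie superalgebras $\osp(m|2n)$. A dimension count shows that an injective root vector of a subalgebra $\fgl(\infty)$ forces certain $2\times2$ minors to act by zero. Polarization then carries identities from the even part to the whole superalgebra. The proof uses no earlier classification of weight modules or of primitive ideals, and it applies also to $\fsl(\infty|n)$.
\end{abstract}

\maketitle

{\small
\noindent 2020 MSC: Primary 17B65, 17B10\\
Keywords and phrases: direct limit Lie superalgebra, bounded weight module, Weyl superalgebra, Heisenberg subalgebra, polarization.}

\section*{Introduction}

A weight module is bounded if its weight multiplicities have a common finite bound. Over a finite-dimensional simple Lie algebra, the simple bounded modules are known from the work of Fernando \cite{Fe}, Benkart, Britten and Lemire \cite{BBL}, and Mathieu \cite{Ma}. Building on this work, Grantcharov and Penkov \cite{GP} treated $\fsl(\infty)$, $\fo(\infty)$ and $\fsp(\infty)$. For the corresponding Lie superalgebras, Calixto and Penkov \cite{CP} found the integrable simple bounded modules, and Grantcharov, Penkov and Serganova \cite{GPS} removed the assumption of integrability.

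There are two main results in \cite{GPS}. The first (Proposition 3.4 and Theorem 3.7 there) concerns $\osp(m|2n)$ with $m$ or $n$ infinite. Apart from the trivial and natural modules, every simple bounded module is of spinor-oscillator type. Such modules correspond to pairs consisting of a spinor $\fo(m)$-module and an $\fsp(2n)$-module of oscillator type. The second result (Theorem 5.5 there) identifies the non-integrable simple bounded $\fsl(\infty|\infty)$-modules with modules over the degree zero part of a Weyl superalgebra. Together with \cite{CP}, it classifies all simple bounded $\fsl(\infty|\infty)$-modules.

The proofs in \cite{GPS}, which are the only ones we know of, go through primitive ideals in finite rank. Musson's theorem \cite{Mu} reduces the problem to highest weight modules. Results of \cite{BBL}, \cite{Ma}, \cite{PS} and \cite{GP} restrict the highest weights, and the remaining cases are examined by means of odd reflections.

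Here we prove both results, including the integrable case, without these tools. Beyond the basic theory of enveloping algebras and highest weights, we use only the three classical facts on finite-dimensional representations listed in Section 1. The argument covers the three Lie algebras of \cite{GP}. It also covers $\fsl(\infty|n)$ for finite $n$, where the result was anticipated in \cite[Remark 5.6]{GPS}.

The main step is the following. Suppose that the matrix unit $E_{12}\in\fgl(\infty)$ acts injectively. The infinitely many minors $E_{12}E_{kk}-E_{k2}E_{1k}$ have the same weight, so they are linearly dependent on each weight space. They commute with enough injective root vectors for one such dependence to hold on a whole $\fgl(\infty)$-submodule. The simplicity of $\fsl(\infty)$ then yields quadratic relations. To pass to a superalgebra, we observe that a multilinear identity which holds for sufficiently many indices of one parity holds for all indices.

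Several ingredients are borrowed. The reduction to Weyl and Clifford superalgebras is the idea of \cite{GPS}. The fact that the minors commute with a Heisenberg subalgebra is the classical device for splitting off a Weyl algebra; see Joseph \cite{J} and, for weight modules, \cite{LZ}. Injective root vectors whose roots generate the root lattice are used in \cite[\S4]{Ma}. Quadratic generators for ideals of Joseph type are well known; see \cite{CSS}, \cite{BC} for superalgebras. Our polarization lemma is an elementary instance of the principle, found in \cite{S}, that tensor modules in infinite rank are controlled by one infinite even block.

The paper is arranged as follows. Section 1 contains the two consequences of boundedness that we need. In Section 2 we discuss Weyl superalgebras, their identities and their simple weight modules. The classification is proved for $\osp(m|2n)$ in Section 3 (Theorem \ref{thm-osp}) and for $\fsl(\infty|n)$, $n\le\infty$, in Section 4 (Theorem \ref{thm-sl}). We do not revisit the results of \cite{GPS} on categories and extensions.

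\section{Preliminaries}

We work over $\C$. Modules over superalgebras, their submodules, and ideals are $\Z_2$-graded. A bar denotes parity, and $\Pi$ is the change of parity. In this section $\fg$ is $\fgl(\infty|n)$, $\fsl(\infty|n)$, or an infinite-dimensional $\osp(m|2n)$, and $\fh$ is its diagonal Cartan subalgebra. Explicit models are given in Section 2. A weight module $M=\bigoplus_{\mu\in\fh^*}M^\mu$ is \emph{bounded} if its \emph{degree} $d(M):=\sup_\mu\dim M^\mu$ is finite, and \emph{multiplicity free} if $d(M)=1$. We often use that the annihilator of a module is stable under the adjoint action.

Let $M$ be a simple weight module. An even root vector is $\ad$-nilpotent, so the vectors killed by its powers form a submodule. Hence it acts on $M$ either injectively or locally nilpotently.

Let $\fs\subset\fg$ be a subalgebra generated by root vectors. We call $M$ \emph{integrable over} $\fs$ if all even root vectors of $\fs$ act locally nilpotently. By the PBW theorem, this is the usual condition of local finiteness. In this case $M$ is a direct sum of finite-dimensional simple modules over any standard subalgebra $\fgl(N)$, $\fo(2N)$ or $\fsp(2N)$ of $\fs+\fh$. These modules have degree at most $d(M)$, because their highest vectors can be chosen to be $\fh$-weight vectors.

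We use the following classical facts, in which $\Sch_\nu$ is the Schur functor of a Young diagram $\nu$.
\begin{enumerate}
\item[(F1)] By the Borel--Weil theorem, the direct sum of the simple finite-dimensional $\fsl(N)$-modules $L_\lambda$ is a domain under the Cartan product. Multiplication by a highest vector of $L_{\lambda'}$ therefore gives $d(L_\lambda)\le d(L_{\lambda+\lambda'})$.
\item[(F2)] If $|\nu|=k\le N$, then by Schur--Weyl duality the multiplicity of $\eps_1+\dots+\eps_k$ in $\Sch_\nu\C^N$ is the dimension of the simple $S_k$-module attached to $\nu$. This dimension is at least $k-2$ unless $\nu$ is a row or a column \cite[Exercise 4.14]{FH}.
\item[(F3)] For a finite-dimensional superspace $X$, the $\fgl(X)$-module $X^{\otimes k}$ is a direct sum of modules $\Sch_\nu X$ with $|\nu|=k$, and each $\Sch_\nu X$ is simple or zero \cite{Se}, \cite{BR}. This statement passes to direct limits.
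\end{enumerate}

We first consider modules with an injective root vector.

\begin{lemma}\label{triple}
Let $p,q$ be operators on a nonzero vector space such that $t=[p,q]$ is injective and commutes with $p$ and $q$. Then $p$ and $q$ are not both locally nilpotent.
\end{lemma}

\begin{proof}
Otherwise there are $v\ne0$ and $k$ with $pv=q^kv=0$. Then $0=p^kq^kv=k!\,t^kv$, a contradiction.
\end{proof}

Let $\fk\simeq\fgl(\infty)$ be a subalgebra of $\fg_{\bar0}$ with matrix units $E_{ij}$, $i,j\ge1$, such that for $i\ne j$ the element $E_{ij}$ is a root vector of $\fg$ with root $\eps_i-\eps_j$. Put $t:=E_{12}$, and define a linear map $D$ by
\[
D(E_{ij}):=tE_{ij}-E_{i2}E_{1j}\in U(\fk),\qquad i,j\ge3.
\]
Let $\fk'\simeq\fsl(\infty)$ be the traceless part of the domain of $D$. The map $D$ commutes with $\ad\fk'$. Moreover, since $[E_{1j},E_{k2}]=\delta_{jk}t$ for $j,k\ge3$,
\begin{equation}\label{commute}
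D(E_{ij})\ \text{ commutes with }\ t,\ E_{1k},\ E_{k2}\quad\text{for all } i,j,k\ge3.
\end{equation}

\begin{proposition}\label{minors}
If $t$ acts injectively on a simple bounded $\fg$-module $M$, then $D(\fk')M=0$.
\end{proposition}

\begin{proof}
Let $\fh'$ be the diagonal subalgebra of $\fk'$. For $h\in\fh'$, the element $D(h)$ maps $M^\mu$ to $M^{\mu+\eps_1-\eps_2}$. Hence
\[
K(\mu):=\{h\in\fh'\mid D(h)M^\mu=0\}
\]
has codimension at most $d(M)^2$ in $\fh'$. In particular, $K(\mu)\ne0$.

By Lemma \ref{triple}, for each $k\ge3$ one of $E_{1k}$, $E_{k2}$ is injective. Let $\Gamma$ be the monoid generated by the roots of these injective vectors and by $\eps_1-\eps_2$. Then $\Gamma-\Gamma$ is the root lattice $Q$ of $\fk$. By \eqref{commute} and injectivity, $K(\mu+\gamma)\subset K(\mu)$ for $\gamma\in\Gamma$.

Fix a coset $\Omega$ of $Q$ in $\fh^*$, and choose $\mu\in\Omega$ for which $K(\mu)$ has maximal codimension. For any $\nu\in\Omega$ there is $\rho\in(\mu+\Gamma)\cap(\nu+\Gamma)$, and then $K(\mu)=K(\rho)\subset K(\nu)$. So $D(K(\mu))$ kills the $\fk$-module $M_\Omega:=\bigoplus_{\nu\in\Omega}M^\nu$. Thus $\{y\in\fk'\mid D(y)M_\Omega=0\}$ is a nonzero ideal of the simple Lie algebra $\fk'$, and it equals $\fk'$. This holds for every $\Omega$.
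\end{proof}

For integrable modules we need a statement in finite rank. The list below is the one that appears in \cite{GP}, and (F1) and (F2) serve a similar purpose in \cite[\S1]{GPS}.

\begin{lemma}\label{typeA}
Let $L$ be a simple finite-dimensional $\fsl(N)$-module of degree at most $d$, where $N\ge2d+3$. Then $L$ or $L^*$ is isomorphic to $\Sch_\nu\C^N$, where $\nu$ is a row, a column, or a diagram with $|\nu|\le d+2$.
\end{lemma}

\begin{proof}
Write $L=\Sch_\nu\C^N$ with all columns of height less than $N$. We may assume that there are at least two columns. Duality replaces each height $i$ by $N-i$, so we may also assume that the first and last columns together have at most $N$ boxes.

Suppose that $\nu$ is not a row. Let $\kappa$ consist of the first column of $\nu$ and at least one other column. By (F1) and (F2), $|\kappa|\le N$ implies $|\kappa|\le d+2$. Taking the first and last columns, we see that all heights are at most $d+1$. Now add the other columns one at a time. At each step the size is at most $(d+2)+(d+1)\le N$, and hence at most $d+2$.
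\end{proof}

\begin{corollary}\label{typeCD}
Let $N>2d+6$ be divisible by $4$. A simple finite-dimensional module $L$ of degree at most $d$ over $\fo(2N)$ or $\fsp(2N)$ is trivial, natural, or a half-spin module of $\fo(2N)$.
\end{corollary}

\begin{proof}
Let $\eta$ be the highest weight of a simple $\fgl(N)$-submodule of $L$. Since $N-d-2>N/2+1$, Lemma \ref{typeA} gives the following alternative:
\begin{equation}\label{alt}
\eta_1-\eta_N\le1,\quad\text{or one of $\eta_1,\eta_N$ occurs in $\eta$ more than $N/2+1$ times.}
\end{equation}

Let $\lambda$ be the highest weight of $L$. Suppose that $\lambda_2>0$. The decreasing rearrangement $\eta$ of $(\lambda_1,-\lambda_2,\dots,\lambda_{N-1},-\lambda_N)$ is an extremal weight of $L$, and hence a $\fgl(N)$-highest weight. It has at most $N/2+1$ coordinates of either sign. So \eqref{alt} gives $\lambda_1+\lambda_2\le1$, and $L$ is a half-spin module.

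Otherwise $\lambda=k\eps_1$. If $k\ge2$, the weight $\eta=(k-1,0,\dots,0,-1)$ of $L$ violates \eqref{alt}. But $\eta$ is $\fgl(N)$-highest: for $i<j$ the vector $\eta+\eps_i-\eps_j$ has $\ell^1$-norm $k+2$, so it is not a weight of $L$. Therefore $k\le1$.
\end{proof}

\section{Weyl superalgebras, their identities and their weight modules}

\subsection{Definitions}
Let $I=I_{\bar0}\sqcup I_{\bar1}$ be a finite or countable set of even and odd indices. Let $V$ be the superspace with basis $x_i,\partial_i$ $(i\in I)$ of parity $\bar i$, with or without one further odd basis vector $\xi$. Define a bilinear form on $V$ by
\[
(\partial_i,x_i)=1,\qquad (x_i,\partial_i)=-(-1)^{\bar i},\qquad(\xi,\xi)=1,
\]
all other pairs of basis vectors being orthogonal. The \emph{Weyl superalgebra} $A=A(V)$ is generated by $V$ subject to $ab-(-1)^{\bar a\bar b}ba=(a,b)$. Its associated graded algebra is the supersymmetric algebra $S(V)$. Products of an even number of vectors span a subalgebra $A_{ev}$.

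The elements $ab-\frac12(a,b)$ span the Lie superalgebra $\osp(V)\simeq\osp(m|2n)$, where $m=\dim V_{\bar1}$ and $2n=\dim V_{\bar0}$. It acts on its natural module $V$ by supercommutators, and its Cartan subalgebra is spanned by the elements $h_i:=x_i\partial_i-\frac12(x_i,\partial_i)$. For $m=\infty$, the presence or absence of $\xi$ gives the two Cartan subalgebras considered in \cite{GPS}. There is an obvious surjection
\[
\Phi:U(\osp(V))\to A_{ev}.
\]
We write $Y_{ab}$ for the element of $\osp(V)\oplus\C\subset U(\osp(V))$ with $\Phi(Y_{ab})=ab$. In the notation of \cite{GPS}, $A_{ev}$ is $Cl(k|n)_{ev}$ for $m=2k$. For $m=2k+1$ it is $Cl(k|n)$, with generators proportional to $x_i\xi$ and $\partial_i\xi$.

Now omit $\xi$. Let $X$ and $X_*$ be the spans of the $x_i$ and of the $\partial_i$, respectively. The Lie superalgebra $\fgl(X)=X\otimes X_*$ has matrix units $E_{ij}=x_i\otimes\partial_j$. The assignment $E_{ij}\mapsto x_i\partial_j$ defines a surjection $\Upsilon^+$ from $U(\fgl(X))$ onto the subalgebra $A_0^+\subset A$ spanned by monomials with equally many $x$'s and $\partial$'s. Reversing the parities of all indices leaves $\fgl(X)$ unchanged but changes $A$. So we obtain two surjections
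\[
\Upsilon^\pm:U(\fgl(X))\to A_0^\pm.
\]
For $\fgl(\infty|\infty)$, both targets are isomorphic to the algebra $D(\infty|\infty)_0$ of \cite{GPS}.

\subsection{Identities and polarization}
Let $\fg=\osp(V)$ and $\cT=V^{\otimes r}$, or let $\fg=\fgl(X)$ and $\cT=(X\otimes X_*)^{\otimes r/2}$. An \emph{identity of length $r$} is a $\fg$-homomorphism $f:\cT\to U(\fg)$, where $U(\fg)$ carries the adjoint action. It \emph{holds} in a module $M$ if $f(\cT)M=0$. For $F\subset I$, let $\cT_F\subset\cT$ be spanned by tensor products of the vectors $x_i,\partial_i$ with $i\in F$. The identity \emph{holds on $F$} if $f(\cT_F)M=0$. The product of two identities is the identity $\tau\otimes\tau'\mapsto f(\tau)f'(\tau')$.

\begin{lemma}\label{polar}
Let $M$ be a $\fg$-module.
\begin{enumerate}
\item[(a)] If an identity of length $r$ holds in $M$ on a set $F$ with $|F|\ge r$, then it holds in $M$.
\item[(b)] If $M$ is simple and a product of identities holds in $M$, then so does one of the factors.
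\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tensors $\tau$ with $f(\tau)M=0$ form a submodule of $\cT$, so it suffices to show that $\cT_F$ generates $\cT$. Call a basis vector of $V$ \emph{foreign} if it is not among the $x_i,\partial_i$ with $i\in F$. We use induction on the number of foreign factors in a basis tensor $\tau$.

Let $b$ be one such factor, and choose $k\in F$ not occurring in $\tau$. If $b=x_j$ or $b=\xi$, replace this factor by $x_k$ and apply the root vector $b\partial_k$. If $b=\partial_j$, replace it by $\partial_k$ and apply $x_k\partial_j$. The result is $\pm\tau$ plus tensors with fewer foreign factors.

(b) For every identity $f$, the space $f(\cT)M$ is a submodule. Hence it is $0$ or $M$.
\end{proof}

For $\osp(V)$ we need a single identity:
\[
R(w_1\otimes w_2\otimes w_3\otimes w_4):=Y_{w_1w_2}Y_{w_3w_4}-(-1)^{\bar w_2\bar w_3}Y_{w_1w_3}Y_{w_2w_4}-(w_2,w_3)Y_{w_1w_4}.
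\]

For $\fgl(X)$, let $y\cdot\tau$ denote the action of $y\in\fgl(X)$ on $\tau\in(X\otimes X_*)^{\otimes k}$ through the factors $X$ only. We define identities $P_k$ of length $2k$ by
\begin{equation}\label{normal}
P_0:=1,\qquad P_{k+1}(y\otimes\tau):=yP_k(\tau)-P_k(y\cdot\tau).
\end{equation}
These are the familiar normally ordered products; cf.\ \cite{O}. Using the factors $X_*$ instead, we get identities $P_k^*$. We have $P_2(E_{ij}\otimes E_{kl})=E_{ij}E_{kl}-\delta_{jk}E_{il}$, and we put
\[
R^\pm:=P_2\circ(1\mp\sigma),\qquad
\sigma(E_{ij}\otimes E_{kl}):=(-1)^{\bar i\bar j+\bar i\bar k+\bar j\bar k}E_{kj}\otimes E_{il}.
\]
Here $\sigma$ is the transposition of the two factors $X$.

\begin{lemma}\label{kernel}
The ideals $\ker\Phi$ and $\ker\Upsilon^\pm$ are generated by the images of $R$ and $R^\pm$, respectively.
\end{lemma}

\begin{proof}
The relations of $A$ give $\Phi\circ R=0$. Modulo the ideal generated by the image of $R$ and terms of lower PBW degree, a product $Y_{w_1w_2}\cdots Y_{w_{2k-1}w_{2k}}$ is supersymmetric in all its arguments. So the $k$th graded piece of the quotient by this ideal is a quotient of $S^{2k}V$. Since $S^{2k}V$ is the $k$th graded piece of $A_{ev}$, the map from the quotient to $A_{ev}$ is an isomorphism.

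The same argument applies to $\Upsilon^+$, with $S^kX\otimes S^kX_*$ in place of $S^{2k}V$. Reversing all parities changes the sign of $\sigma$, which gives the claim for $\Upsilon^-$.
\end{proof}

\subsection{Simple weight modules}
The material here is standard; cf.\ \cite[\S2]{GPS}. Let $B$ be $A_{ev}$ or $A_0^+$. The case of $A_0^-$ is obtained by reversing parities. Weights of $B$-modules are taken with respect to the elements $u_i:=x_i\partial_i$. These generate the algebra $H=\C[u_i\mid i\in I]/(u_i^2-u_i\mid i\in I_{\bar1})$, whose characters form the set
\[
\Xi:=\{\mu\in\C^I\mid \mu_i\in\{0,1\}\text{ for }i\in I_{\bar1}\}.
\]
Let $Q_B$ be the group of finitely supported $\beta\in\Z^I$ such that $\sum\beta_i=0$ if $B=A_0^+$, and $\sum\beta_i$ is even if $B=A_{ev}$ and $\xi$ is absent. When $\xi$ is present, there is no condition on the sum. For $\mu,\nu\in\Xi$, we write $\mu\approx\nu$ if $\mu-\nu$ is integral and finitely supported, and $\mu_i\in\Z_{\ge0}\Leftrightarrow\nu_i\in\Z_{\ge0}$ for all $i$.

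\begin{lemma}\label{weyl}
For each $\mu\in\Xi$ there is, up to isomorphism, a unique simple weight $B$-module $L(\mu)$ with a nonzero even vector of weight $\mu$. It is multiplicity free, and its weights are the $\nu\in\Xi\cap(\mu+Q_B)$ with $\nu\approx\mu$. Every simple weight $B$-module is of the form $L(\mu)$ or $\Pi L(\mu)$.
\end{lemma}

\begin{proof}
For $\beta\in Q_B$, let $z_\beta$ be the monomial $\prod_{\beta_i>0}x_i^{\beta_i}\prod_{\beta_i<0}\partial_i^{-\beta_i}$, multiplied by $\xi$ if $\sum\beta_i$ is odd. The weight decomposition of $B$ is $\bigoplus_\beta z_\beta H$. Hence $B\otimes_H\C_\mu$ is multiplicity free and is generated by its one-dimensional $\mu$-weight space. It therefore has a unique simple quotient $L(\mu)$. Any simple module with a nonzero even vector of weight $\mu$ is a quotient of $B\otimes_H\C_\mu$, and so is isomorphic to $L(\mu)$.

The vector $z_\beta\otimes1$ survives in $L(\mu)$ exactly when $z_{-\beta}z_\beta\in H$ does not vanish at $\mu$. For even $i$ we have
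\[
\partial_i^kx_i^k=(u_i+1)\cdots(u_i+k),\qquad x_i^k\partial_i^k=u_i(u_i-1)\cdots(u_i-k+1).
\]
For odd $i$ we have $\partial_ix_i=1-u_i$ and $x_i^2=\partial_i^2=0$. These formulas give the stated set of weights.
\end{proof}

For purely odd $V$, the $A_{ev}$-modules $L(\mu)$ are the \emph{spinor} $\fo(m)$-modules. For purely even $V$, they are the $\fsp(2n)$-modules \emph{of oscillator type}. In both cases, if $\xi$ is absent, the \emph{twin} of $L(\mu)$ is $L(\nu)$, where $\nu\approx\mu$ and $\sum(\nu_i-\mu_i)$ is odd. If $\xi$ is present, a spinor module is its own twin.

\begin{lemma}\label{simple}
If $I$ is infinite, then $A_{ev}$ is a simple superalgebra.
\end{lemma}

\begin{proof}
Supercommutators with basis vectors of $V$ act on $S(V)$ as partial derivatives, so $A$ is simple. Let $K$ be a nonzero ideal of $A_{ev}$ and let $u\in K$ be homogeneous. Choose an index $k$ not occurring in $u$. For $a,b\in V$,
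\[
aub=a[\partial_k,x_k]ub=\pm(a\partial_k)u(x_kb)\pm(ax_k)u(\partial_kb)\in K.
\]
Hence $K=AKA\cap A_{ev}=A_{ev}$.
\end{proof}

\section{Classification for $\osp(m|2n)$}

In this section $\fg=\osp(V)$ is infinite dimensional, and $M$ is a simple bounded weight $\fg$-module. One of the sets $I_{\bar0}$, $I_{\bar1}$ is infinite, and we identify it with $\Z_{>0}$. Let $W$ be the span of the corresponding vectors $x_i,\partial_i$. Then $\fs:=\osp(W)$ is $\fsp(\infty)$ if $W$ is even and $\fo(\infty)$ if $W$ is odd. It contains $\fgl(\infty)$, with $E_{ij}=Y_{x_i\partial_j}$ for $i\ne j$.

\begin{lemma}\label{osp-nonint}
If $M$ is not integrable over $\fs$, then $W$ is even and $R$ holds in $M$.
\end{lemma}

\begin{proof}
Some root vector $Y_{ab}$ is injective, where $a,b$ are basis vectors of $W$. We may assume that $a$ and $b$ have different indices. Indeed, if $a=b$, then $W$ is even, and Lemma \ref{triple} applies to $Y_{aa}=[Y_{a\partial_k},Y_{ax_k}]$ for any other index $k$. After renumbering, and replacing pairs $(x_i,\partial_i)$ by $(\partial_i,-(-1)^{\bar i}x_i)$ if necessary, we have $a=x_1$ and $b=\partial_2$. So $t=E_{12}=Y_{ab}$ is injective.

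By Proposition \ref{minors}, the element $D(E_{34})=Y_{ab}Y_{x_3\partial_4}-Y_{x_3b}Y_{a\partial_4}$ kills $M$. Applying $\ad Y_{b\partial_3}$ replaces $x_3$ by $b$, and applying $\ad Y_{ax_4}$ then replaces $\partial_4$ by $\pm a$. Hence
\begin{equation}\label{square}
Y_{ab}Y_{ba}=Y_{bb}Y_{aa}\quad\text{on }M.
\end{equation}
For odd $W$ this reads $t^2=0$, which is impossible. So $W$ is even, $t^2=Y_{bb}Y_{aa}$ on $M$, and $s:=Y_{aa}$ is injective.

Let $W'$ be spanned by the $x_i,\partial_i$ with $i\ge2$. For $w\in W'$ put $p_w:=Y_{aw}$. For $w,w'\in W'$ we have $[p_w,p_{w'}]=(w,w')s$, and $s$ commutes with $p_w$ and $Y_{ww'}$. The expression $sY_{ww'}-p_wp_{w'}$ is therefore symmetric in $w,w'$. It defines an $\fsp(W')$-homomorphism from the simple module $S^2W'$ to $U(\fg)$. Its value at $w=w'=b$ kills $M$ by \eqref{square}, so all its values do. Consequently, for $w_1,\dots,w_4\in W'$, we have on $M$
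\[
s^2R(w_1\otimes w_2\otimes w_3\otimes w_4)=p_{w_1}\bigl([p_{w_2},p_{w_3}]-(w_2,w_3)s\bigr)p_{w_4}=0.
\]
Now cancel $s^2$ and apply Lemma \ref{polar}(a).
\end{proof}

\begin{lemma}\label{osp-int}
If $M$ is integrable over $\fs$, then either $R$ holds in $M$, or $M$ is isomorphic to one of $\C$, $\Pi\C$, $V$, $\Pi V$.
\end{lemma}

\begin{proof}
Take $N$ as in Corollary \ref{typeCD} for $d=d(M)$, and let $\fs_N\subset\fs$ correspond to the indices $1,\dots,N$. Over $\fs_N$, the module $M$ is a sum of trivial, natural and half-spin modules. Since $M$ is simple, the eigenvalues of $h_1$ on $M$ are congruent modulo $\Z$. So either all summands are half-spin modules or none is.

In the first case $\fs_N$ acts through its even Clifford algebra. Then $R$ holds on $\{1,\dots,N\}$, and Lemma \ref{polar}(a) applies.

In the second case $h_1$ has eigenvalues in $\{0,\pm1\}$. If all summands are trivial, then $M$ is trivial, because $\fg$ is simple. Otherwise the $1$-eigenspace $M_1$ of $h_1$ is nonzero. Let $\fg'$ be the orthosymplectic Lie superalgebra of $\{x_1,\partial_1\}^\perp$. It is simple and preserves $M_1$, and its element $h_2$ kills $M_1$. Hence $\fg'M_1=0$. The sum $\fg_{>0}$ of the positive eigenspaces of $\ad h_1$ also kills $M_1$. Thus, over $\fp:=\C h_1\oplus\fg'\oplus\fg_{>0}$, either $M$ or $\Pi M$ contains a copy of $\C x_1\subset V$. The module $U(\fg)\otimes_{U(\fp)}\C x_1$ is generated by its one-dimensional top $h_1$-eigenspace, so $V$ is its only simple quotient.
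\end{proof}

A $\fg$-module is \emph{of spinor-oscillator type} if it is the pullback along $\Phi$ of a simple weight $A_{ev}$-module. These modules are listed in Lemma \ref{weyl}.

\begin{theorem}\label{thm-osp}
Let $\fg=\osp(m|2n)$, where $m$ or $n$ is infinite.
\begin{enumerate}
\item[(a)] The simple bounded weight $\fg$-modules are $\C$, $\Pi\C$, $V$, $\Pi V$, and the modules of spinor-oscillator type. All of them are multiplicity free. Those of spinor-oscillator type have annihilator $\ker\Phi$.
\item[(b)] Let $m,n>0$ and let $M$ be of spinor-oscillator type. Then $M_{\bar0}$ and $M_{\bar1}$ are simple over $\fg_{\bar0}=\fo(m)\oplus\fsp(2n)$, and
\[
M_{\bar0}\simeq S\otimes T,\qquad M_{\bar1}\simeq\Pi(S'\otimes T'),
\]
where $S,S'$ are twin spinor modules and $T,T'$ are twin modules of oscillator type.
\item[(c)] For $m,n>0$, the map $M\mapsto(S,T)$ is a bijection, on isomorphism classes, from the modules of spinor-oscillator type to the pairs consisting of a spinor $\fo(m)$-module and an $\fsp(2n)$-module of oscillator type.
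\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{osp-nonint}, \ref{osp-int} and \ref{kernel}, a simple bounded module other than $\C$, $\Pi\C$, $V$, $\Pi V$ is killed by $\ker\Phi$. Lemmas \ref{weyl} and \ref{simple} now give (a).

Let $m,n>0$ and let $M$ be of spinor-oscillator type. As $M$ is faithful over $A_{ev}$, both $M_{\bar0}$ and $M_{\bar1}$ are nonzero. The image of $U(\fg_{\bar0})$ under $\Phi$ is
\[
C:=(A_{ev})_{\bar0}=A(V_{\bar1})_{ev}\otimes A(V_{\bar0})_{ev}.
\]
For a homogeneous $v\ne0$, the equality $A_{ev}v=M$ gives $Cv=M_{\bar v}$. So $M_{\bar0}$ and $M_{\bar1}$ are simple $C$-modules.

The zero weight space of $C$ is $H$. As in Lemma \ref{weyl}, a simple weight $C$-module is therefore determined up to parity by any one of its weights $\mu=(\mu',\mu'')\in\C^{I_{\bar1}}\times\C^{I_{\bar0}}$. The $C$-module $L(\mu')\otimes L(\mu'')$ is simple, since each of its weight vectors is a pure tensor and generates it. Taking for $\mu$ a weight of $M_{\bar0}$, we get $M\simeq L(\mu)$ and $M_{\bar0}\simeq L(\mu')\otimes L(\mu'')$. Thus $M$ and the pair $(S,T):=(L(\mu'),L(\mu''))$ determine each other, and every pair occurs. This proves (c).

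Finally, a weight $\nu$ of $M_{\bar1}$ satisfies $\nu\approx\mu$, and the monomial $z_{\nu-\mu}\in A_{ev}$ is odd. Hence it has an odd number of factors from each of $V_{\bar1}$ and $V_{\bar0}$. So $L(\nu')$ and $L(\nu'')$ are the twins of $S$ and $T$, which completes (b).
\end{proof}

\section{Classification for $\fsl(\infty|n)$}

In this section $I_{\bar0}=\Z_{>0}$ and $|I_{\bar1}|=n$, where $0\le n\le\infty$. We put $\fg=\fsl(X)$ and $\tilde\fg=\fgl(X)$, with Cartan subalgebras $\fh\subset\tilde\fh$. We also put $\fg^+=\fsl(X_{\bar0})$ and $\fg^-=\fsl(X_{\bar1})$.

Since $I$ is infinite, the root lattice of $\tilde\fg$ embeds in $\fh^*$. Hence a simple weight $\tilde\fg$-module has the same weight spaces for $\fh$ as for $\tilde\fh$, and it remains simple over $\fg$. Conversely, a simple weight $\fg$-module $M$ extends to $\tilde\fg$, as in \cite[\S3]{CP}: lift one weight $\mu$ to $\tilde\mu\in\tilde\fh^*$, and let $\tilde\fh$ act on $M^{\mu+\beta}$ by $\tilde\mu+\beta$ for each $\beta$ in the root lattice.

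For $c\in\C$, the map $y\mapsto y+c\str(y)$ defines an automorphism $\theta_c$ of $U(\tilde\fg)$ which fixes $\fg$ and commutes with the adjoint action. We call the pullback $M\langle c\rangle$ of $M$ along $\theta_c$ a \emph{twist} of $M$. An identity $f$ holds in $M\langle c\rangle$ exactly when the identity $\theta_c\circ f$ holds in $M$.

In the next two lemmas, $M$ is a simple bounded weight $\tilde\fg$-module of degree $d$.

\begin{lemma}\label{sl-nonint}
If $M$ is not integrable over $\fg^+$, then $R^+$ holds in a twist of $M$.
\end{lemma}

\begin{proof}
We may assume that $t=E_{12}$ is injective. By Proposition \ref{minors}, the elements $D(E_{ij})$ with $i\ne j$ act by zero, and all $D(E_{kk})$ act by the same operator $q$. Twisting replaces $q$ by $q+ct$. If $\dim M^\mu=d$, then $t:M^\mu\to M^{\mu+\eps_1-\eps_2}$ is bijective, and $t^{-1}q$ has an eigenvalue on $M^\mu$. So after a twist we have $Z:=\ker q\ne0$.

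We claim that $Z=M$. The space $Z$ is stable under $\tilde\fh$. By \eqref{commute}, it is stable under $E_{1k}$ and $E_{k2}$ for $k\ge3$, and $tv\in Z$ implies $v\in Z$. It is also stable under $E_{ij}$ for all $i,j\in I\setminus\{1,2\}$, since we can write $q=D(E_{kk})$ with $k\ne i,j$. Applying $\ad E_{41}$ and $\ad E_{23}$ to $D(E_{34})$, we find that on $M$
\[
tE_{31}=E_{42}E_{34}-E_{32}(E_{44}-E_{11}),\qquad
tE_{24}=E_{13}E_{34}+(E_{22}-E_{33})E_{14}.
\]
The right-hand sides preserve $Z$, and hence so do $E_{31}$ and $E_{24}$. The elements we have listed generate $\tilde\fg$, and the claim follows.

Thus $tE_{ij}=E_{i2}E_{1j}$ on $M$ for all $i,j\ge3$. For $i,j,k,l\ge3$ we obtain
\[
t^2(E_{ij}E_{kl}-\delta_{jk}E_{il})=E_{i2}(E_{1j}E_{k2}-\delta_{jk}t)E_{1l}=E_{i2}E_{k2}E_{1j}E_{1l}.
\]
The last expression is symmetric in $i$ and $k$. Cancelling $t^2$, we see that $R^+$ holds on $\{3,4,\dots\}$. Now apply Lemma \ref{polar}(a).
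\end{proof}

For non-integrable $\fsl(\infty|\infty)$-modules this lemma is sufficient, as $\fg^+$ and $\fg^-$ play symmetric roles. The next lemma replaces the appeal to \cite{CP} in the integrable case, and it allows $n$ to be finite.

\begin{lemma}\label{sl-int}
If $M$ is integrable over $\fg^+$, then one of $R^+$, $R^-$, $P_{d+3}$, $P^*_{d+3}$ holds in a twist of $M$.
\end{lemma}

\begin{proof}
For a finite set $F\subset I_{\bar0}$, let $X_F$ be the span of the $x_i$ with $i\in F$, and put $\fgl_F:=\fgl(X_F)$. We ignore the parity of $\fgl_F$-modules. Call a $\fgl_F$-module \emph{standard} if it is a direct sum of modules of the forms
\[
S^kX_F,\qquad (S^kX_F)^*\langle-1\rangle,\qquad\Lambda^kX_F,\qquad\Sch_\nu X_F,\qquad(\Sch_\nu X_F)^*,
\]
where $k\ge0$ and $|\nu|\le d+2$. Standard modules remain standard when $F$ is replaced by a subset.

Each of the five modules satisfies one of our four identities on $F$. The first two occur in the modules $\C[x_i\mid i\in F]$ and $\C[\partial_i\mid i\in F]$ over the Weyl algebra, so they satisfy $R^+$. The third occurs in the spin module of the Clifford algebra, so it satisfies $R^-$. By induction on $k$, the element $P_k(y_1\otimes\dots\otimes y_k)$ acts on $X_F^{\otimes r}$ as the sum over all ways of applying $y_1,\dots,y_k\in\fgl_F$ to distinct factors. It is thus zero for $k>r$. So the fourth module satisfies $P_{d+3}$, and in the same way the fifth satisfies $P^*_{d+3}$.

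Call $c$ a \emph{level} of a $\fgl_F$-module $L$ if $L\langle c\rangle$ is standard. Let $|F|\ge2d+5$. By Lemma \ref{typeA}, every simple $\fgl_F$-submodule of $M$ has a level. The $(d+3)$rd coordinate of the highest weight of a simple standard module is $0$ or $\pm1$. Hence two levels of the same simple module differ by an integer of absolute value at most $2$.

Now let $L_1,L_2$ be simple $\fgl_F$-submodules of $M$. Take nonzero homogeneous $v_i\in L_i$ and $u\in U(\tilde\fg)$ with $v_2=uv_1$. Choose $F'\subset I_{\bar0}$ of size $|F|$, disjoint from $F$ and from the indices in $u$. Since $u$ commutes with $\fgl_{F'}$, the module $U(\fgl_{F'})v_2$ is a quotient of $U(\fgl_{F'})v_1$. So the two have a common simple summand $K$. For $i=1,2$, the module $L_i\otimes K$ then occurs in $M$, and hence in some simple $\fgl_{F\cup F'}$-submodule of $M$. A level of that submodule is a level of both $L_i$ and $K$. Therefore a level of $L_1$ and a level of $L_2$ differ by an integer of absolute value at most $6$. In all, at most seven levels $c$ occur.

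Consider the identities $\theta_c\circ f$, where $c$ is one of these levels and $f$ is one of the four identities in the statement. There are at most $28$ of them, each of length at most $2d+6$. Each maps $\cT_F$ into $U(\fgl_F)$, and every simple $\fgl_F$-submodule of $M$ satisfies one of them on $F$. So their product holds in $M$ on $F$. Take $|F|=56(d+3)$ and apply both parts of Lemma \ref{polar}.
\end{proof}

We call a simple weight $A_0^\pm$-module \emph{integrable} if its pullback along $\Upsilon^\pm$ is integrable over $\fg$.

\begin{theorem}\label{thm-sl}
Let $\fg=\fsl(\infty|n)$, where $0\le n\le\infty$.
\begin{enumerate}
\item[(a)] Up to parity, the simple bounded weight $\fg$-modules are the Schur powers $\Sch_\nu X$ and $\Sch_\nu X_*$, and the pullbacks along $\Upsilon^\pm$ of the simple weight $A_0^\pm$-modules.
\item[(b)] A non-integrable simple bounded weight $\fg$-module is multiplicity free, and it is a pullback along exactly one of $\Upsilon^+$, $\Upsilon^-$. It is integrable over $\fg^-$ in the first case and over $\fg^+$ in the second.
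\item[(c)] Pullback along $\Upsilon^\pm$ is a bijection, on isomorphism classes, from the non-integrable simple weight $A_0^\pm$-modules to the simple bounded weight $\fg$-modules that are not integrable over $\fg^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The pullbacks are simple, and they are multiplicity free by Lemma \ref{weyl}. The Schur powers are simple by (F3) and have degree at most $|\nu|!$.

Conversely, extend a simple bounded module $M$ to $\tilde\fg$. By Lemmas \ref{sl-nonint} and \ref{sl-int}, after a twist one of $R^\pm$, $P_{d+3}$, $P^*_{d+3}$ holds in $M$. If $R^\pm$ holds, then $M$ is a pullback by Lemma \ref{kernel}. If $P_{d+3}$ holds, choose $k\ge0$ such that $P_{k+1}$ holds and $P_k$ does not. Choose a homogeneous $v\in M$ not killed by the image of $P_k$. Changing the parity of $M$ if necessary, we may assume that $v$ is even. By \eqref{normal}, the nonzero map $\tau\mapsto P_k(\tau)v$ intertwines the action $y\cdot\tau$ on $(X\otimes X_*)^{\otimes k}$ with the action on $M$. For the former action, $(X\otimes X_*)^{\otimes k}$ is a sum of copies of $X^{\otimes k}$ and $\Pi(X^{\otimes k})$. So by (F3), $M$ is some $\Sch_\nu X$ up to parity. In the same way $P^*_{d+3}$ leads to $\Sch_\nu X_*$.

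(b) Schur powers are integrable, so a non-integrable module is a pullback and is multiplicity free. The homomorphism $\Upsilon^\pm$ kills the square of every root vector of $\fg^\mp$. Hence a pullback along $\Upsilon^\pm$ is integrable over $\fg^\mp$, and a pullback along both is integrable.

(c) By (a) and (b), the map is well defined and surjective. On a module in its image, some root vector $E_{ij}\in\fg^\pm$ is injective. For $k\ne i,j$ we have $\Upsilon^\pm(E_{ij}E_{kk})=\Upsilon^\pm(E_{kj}E_{ik})$. So the action of $\fg$ determines that of $E_{kk}$. Since $\tilde\fg=\fg\oplus\C E_{kk}$, it determines the $A_0^\pm$-module.
\end{proof}

\begin{remark}
The proof of Lemma \ref{weyl} shows that if $v\in L(\mu)$ is a weight vector with $z_\beta v\ne0$, then $z_{-\beta}z_\beta v$ is a nonzero multiple of $v$. Hence every weight vector of a pullback generates a simple module over each of $\fg^+$, $\fg^-$ and $\fg_{\bar0}$. Together with Schur--Weyl duality for the Schur powers, this recovers the fact, noted in \cite{GPS}, that simple bounded modules are semisimple over these subalgebras.
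\end{remark}

\begin{thebibliography}{GPS}

\bibitem[BC]{BC} S. Barbier, K. Coulembier, \emph{The Joseph ideal for $\mathfrak{sl}(m|n)$}, arXiv:1601.01870.

\bibitem[BBL]{BBL} G. Benkart, D. Britten, F. Lemire, \emph{Modules with bounded weight multiplicities for simple Lie algebras}, Math. Z. \textbf{225} (1997), 333--353.

\bibitem[BR]{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[CP]{CP} L. Calixto, I. Penkov, \emph{Integrable bounded weight modules of classical Lie superalgebras at infinity}, arXiv:2007.03806.

\bibitem[CSS]{CSS} K. Coulembier, P. Somberg, V. Sou\v{c}ek, \emph{Joseph-like ideals and harmonic analysis for $\mathfrak{osp}(m|2n)$}, arXiv:1210.3507.

\bibitem[Fe]{Fe} S. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

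\bibitem[FH]{FH} W. Fulton, J. Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GP]{GP} D. Grantcharov, I. Penkov, \emph{Simple bounded weight modules of $\mathfrak{sl}(\infty)$, $\mathfrak{o}(\infty)$, $\mathfrak{sp}(\infty)$}, arXiv:1807.01899.

\bibitem[GPS]{GPS} D. Grantcharov, I. Penkov, V. Serganova, \emph{Bounded weight modules for basic classical Lie superalgebras at infinity}, arXiv:2205.07138. Statement numbers refer to the version of May 2022.

\bibitem[J]{J} A. Joseph, \emph{Minimal realizations and spectrum generating algebras}, Comm. Math. Phys. \textbf{36} (1974), 325--338.

\bibitem[LZ]{LZ} G. Liu, K. Zhao, \emph{The category of weight modules for symplectic oscillator Lie algebras}, arXiv:1908.04534.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

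\bibitem[Mu]{Mu} I. Musson, \emph{A classification of primitive ideals in the enveloping algebra of a classical simple Lie superalgebra}, Adv. Math. \textbf{91} (1992), 252--268.

\bibitem[O]{O} G. Olshanski, \emph{Generalized symmetrization in enveloping algebras}, Transform. Groups \textbf{2} (1997), 197--213.

\bibitem[PS]{PS} I. Penkov, V. Serganova, \emph{On bounded generalized Harish-Chandra modules}, Ann. Inst. Fourier \textbf{62} (2012), 477--496.

\bibitem[S]{S} V. Serganova, \emph{Classical Lie superalgebras at infinity}, in: Advances in Lie Superalgebras, Springer INdAM Series 7, Springer, 2014, 181--201.

\bibitem[Se]{Se} A. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$}, Math. USSR Sb. \textbf{51} (1985), 419--427.

\end{thebibliography}

\end{document}
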